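\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{ex}[subsection]{Example}

\newcommand{\gl}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\row}{\operatorname{row}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\lmn}{_{\lambda,\mu}^{\nu}}

\title[A Rule for Inhomogeneous Spin Hall-Littlewood Functions]{A Littlewood-Richardson Rule for\\ Inhomogeneous Spin Hall-Littlewood Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

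\begin{document}

\begin{abstract}
We give a Littlewood-Richardson rule for the fully inhomogeneous spin Hall-Littlewood functions, with independent parameters in the two factors. For equal parameters the rule is nonnegative term by term on a set of Wallach type, and we prove a converse. In a limit it becomes the equivariant rule of Kreiman and Molev, tableau by tableau.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

Molev and Sagan \cite{MS} gave a rule for multiplying factorial Schur functions. Rules which are positive in the sense of Graham \cite{Gr} were then found by Knutson and Tao \cite{KT}, using puzzles, and by Kreiman \cite{Kr} and Molev \cite{Mo}, using barred tableaux.

Factorial Schur functions are limits of the fully inhomogeneous spin Hall-Littlewood functions of Borodin and Petrov \cite{BP}, which depend on a parameter $t$, a sequence of zeros, and a sequence of poles. Product rules are known for several other special cases and limits of this family: double Grothendieck polynomials \cite{PY,WZ}, Hall-Littlewood polynomials \cite{Mac,Z2}, spin Hall-Littlewood functions with one spin parameter \cite{GWZ}, and motivic Segre classes of Grassmannians \cite{KZ}. The last of these rules holds modulo the relations of equivariant $K$-theory. Knutson and Zinn-Justin remark in \cite[\S2]{KZ} that they do not know how to expand products of the underlying ``off-shell'' functions.

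We give a rule for the whole family (Theorem \ref{t.rule}). Each factor has its own zeros and poles, no relations are imposed on the variables, and every term is an explicit product. In particular this settles the off-shell question for Grassmannians, and gives a rule for factorial Hall-Littlewood polynomials. The main theorem of \cite{Kr} is the leading term of a specialization (Proposition \ref{p.limit}). We also find the analogue of Graham positivity for $0<t<1$ (Theorem \ref{t.pos}). Monotonicity of the parameters is no longer enough: consecutive ratios must be powers of $t$, or else sufficiently small.

The idea of obtaining a product rule by exchanging lines in a model of rank two is due to Zinn-Justin \cite{Z1}, and was developed in \cite{WZ,Z2,KZ,GWZ}. In our proof the exchange is a change of basis in a small noncommutative algebra, and no $R$-matrices are needed.

\section{Statement of Results}\label{s.results}

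Fix $d\geq1$. Let $\cP_d$ be the set of partitions with $d$ parts, zeros allowed. For $\gl\in\cP_d$ and $i\geq1$, let $m_i(\gl)$ be the number of parts equal to $i-1$. Put
\[
[k]=\frac{1-t^k}{1-t},\qquad [k]!=[1]\cdots[k],\qquad [\gl]!=\prod_i[m_i(\gl)]!,\qquad (a;t)_k=\prod_{j=0}^{k-1}(1-t^ja).
\]
We write $\qb nk$ for the $t$-binomial coefficient. For $u\in\bN^3$, put $|u|=u_1+u_2+u_3$ and $\qb{|u|}{u}=[|u|]!/([u_1]![u_2]![u_3]!)$.

\subsection{Defining the Structure Constants $C\lmn$}
An \textbf{alphabet} is a pair of sequences $y=(y_1,y_2,\ldots)$ and $b=(b_1,b_2,\ldots)$. Set
\[
\varphi_k(x)=\frac{(x-y_1)\cdots(x-y_k)}{(1-b_1x)\cdots(1-b_{k+1}x)},\qquad \zeta_{ij}=\frac{x_i-tx_j}{x_i-x_j}.
\]
The \textbf{inhomogeneous spin Hall-Littlewood function} is
\begin{equation}\label{e.P}
P_\gl(x\,|\,y,b)=\frac1{[\gl]!}\sum_{\sigma\in S_d}\sigma\Big(\prod_{i}\varphi_{\gl_i}(x_i)\prod_{i<j}\zeta_{ij}\Big).
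\end{equation}
Up to a scalar this is the function $\mathsf F_\gl$ of \cite{BP}, with $t=q$, $y_{j+1}=s_j/\xi_j$ and $b_{j+1}=s_j\xi_j$. For $y=b=0$ it is the Hall-Littlewood polynomial. Up to normalization, $b=0$ gives the factorial Hall-Littlewood polynomials of \cite{NN}, and $y_i=b_i=s$ gives the spin Hall-Littlewood functions. For $b_i=1/(ty_i)$ and $\gl$ with distinct parts, one obtains the functions which represent the motivic Segre classes in \cite{KZ}.

Let $(z,c)$ be a second alphabet. We work with formal series in $x,y,z$, graded by total degree, over the field $\bQ(t,b,c)$. The lowest term of $P_\gl(x\,|\,y,b)$ is the polynomial $P_\gl(x\,|\,y,0)$, of degree $|\gl|$. The top part in $x$ of this polynomial is the Hall-Littlewood polynomial, so these lowest terms form a basis of the symmetric polynomials in $x$ over $\bQ(t,b,c)[y,z]$. Hence there are unique series $C\lmn$ in $y,z$ such that
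\begin{equation}\label{e.C}
P_\gl(x\,|\,y,b)\,P_\mu(x\,|\,z,c)=\sum_{\nu\in\cP_d}C\lmn\,P_\nu(x\,|\,y,b).
\end{equation}
They will turn out to be rational functions. For $b=c=0$ the sum is finite.

\subsection{Computing the Structure Constants $C\lmn$}

\begin{defn}
A \textbf{tile} consists of integers $p,r,g,l\in\bN$ and triples $u,v,w\in\bN^3$ such that
\[
g\leq u_1,\qquad l\leq\hat p:=p+u_2+g,\qquad l\leq \hat r:=r+v_2,\qquad |w|=u_1-g+l+v_1.
\]
Put $\delta=u_2+v_2+w_2+g-l$. We draw the tile as a box whose sides carry the following labels in $\bN^2$:
\[
\begin{array}{ll}
\text{left: }(p,q)=(p,|u|),\qquad&\text{right: }(p',q')=(p+\delta,\ v_3+w_3),\\[.3em]
\text{top: }(r,s)=(r,|v|),&\text{bottom: }(r',s')=(r+\delta,\ u_3+w_1).
\end{array}
\]
\end{defn}

Given scalars $y,b,z,c$, put $\gamma=b/c$ and
\begin{align*}
\alpha(u)&=\qb{|u|}{u}\,t^{-u_1(u_2+u_3)}(1-t)^{u_2}\gamma^{u_2+u_3}\prod_{k=0}^{u_1-1}(1-t^{-k}\gamma),\\
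\beta(v)&=\qb{|v|}{v}\,t^{v_1v_2+\binom{v_2}2}\big((1-t)y\big)^{v_2}\prod_{k=0}^{v_1-1}(t^ky-z),\\
\pi(w)&=\qb{|w|}{w}\,t^{w_2(|w|-1)+\binom{w_3}2}\big((1-t)y\big)^{w_2}\frac{c^{w_2+w_3}}{(cy;t)_{|w|}}.
\end{align*}
The \textbf{weight} of the tile is
\begin{equation}\label{e.wt}
\alpha(u)\,\beta(v)\,\pi(w)\;t^{e}(1-t)^g\qb{u_1}{g}\qb{\hat p}{l}\qb{\hat r}{l}[l]!,
\end{equation}
where $e=(u_1-g)(\hat r-l)+v_1(\hat p-l)+u_3(g+\hat r-l+w_2)$. For each $r$ there is exactly one tile with $p=q=s=0$. We call it \textbf{trivial}. It has weight $1$, right label $(0,0)$, and bottom label $(r,0)$.

Choose $n>\gl_1,\mu_1,\nu_1$. Take an $n\times n$ square, with rows numbered upward and columns numbered leftward. A \textbf{tiling} $L$ places a tile in each box so that the labels on shared sides agree. Its weight $\wt(L)$ is the product of the weights of its tiles, where the tile in column $i$ and row $j$ is weighted with $(y,b,z,c)=(y_i,b_i,z_j,c_j)$. Let $\cT\lmn$ be the set of tilings with the boundary labels
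\[
\begin{array}{ll}
\text{left end of row }j:\ (m_j(\mu),0),\qquad&\text{right end of row }j:\ (0,0),\\[.3em]
\text{top of column }i:\ (m_i(\nu),0),&\text{bottom of column }i:\ (0,m_i(\gl)).
\end{array}
\]
This set is finite (see Section \ref{s.pos}). Our main result is the following rule.

\begin{thm}\label{t.rule}
$\displaystyle C\lmn=\frac1{[\mu]!}\prod_i\frac{(b_iy_i;t)_{m_i(\nu)}}{(b_iy_i;t)_{m_i(\gl)}}\sum_{L\in\cT\lmn}\wt(L)$.
\end{thm}

To obtain the polynomial case, set $b=0$ and then $c=0$. Then $\gamma=0$, only tiles with $u_2=u_3=w_2=w_3=0$ survive, and $\alpha=\pi=1$ on them.

\begin{ex}\label{ex.small}
Let $d=n=2$, $b=c=0$ and $\gl=\mu=\nu=(1,0)$, so that $P_\gl=x_1+x_2-(1+t)y_1$. Three tilings contribute. In each, exactly one tile of the top row has $l=1$. If it lies in column 2, then the tile below it has $v=(1,0,0)$ or $v=(0,1,0)$. If it lies in column 1, then the tile below it has $v=(1,0,0)$. Thus
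\[
C\lmn=t(y_2-z_1)+(1-t)y_2+(y_1-z_1).
\]
Direct expansion confirms that the product is $P_{(2,0)}+(1+t)P_{(1,1)}+C\lmn P_{(1,0)}$.
\end{ex}

\subsection{Nonnegativity}
In this subsection $(z,c)=(y,b)$. The last term in Example \ref{ex.small} then vanishes, for a general reason.

\begin{prop}\label{p.frozen}
If $L\in\cT\lmn$ and $\wt(L)\neq0$, then the tile of $L$ in column $i$ and row $j$ is trivial whenever $i<j$.
\end{prop}

So we may restrict the sum in Theorem \ref{t.rule} to such tilings. The factors $t^ky_i-y_j$ and $1-t^{-k}b_i/b_j$ then occur only with $i\geq j$. They play the role of the positive roots in Graham's theorem. Define
\[
\cW=\{1,t,\ldots,t^{d-1}\}\cup[0,t^{d-1}].
\]
On a logarithmic scale, this has the shape of the Wallach set.

\begin{thm}\label{t.pos}
Let $0<t<1$, $\ 0\leq y_1\leq y_2\leq\cdots<1$, and $1>b_1\geq b_2\geq\cdots\geq0$.
\begin{enumerate}
\item Suppose that $y_i\in\cW y_{i+1}$ and $b_{i+1}\in\cW b_i$ for all $i$. Then every term of the restricted sum is nonnegative, and $C\lmn\geq0$ for all $\gl,\mu,\nu\in\cP_d$.
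\item If $y_i\notin\cW y_{i+1}$ for some $i$, then some $C\lmn$ is negative.
\item If $b_{i+1}\notin\cW b_i$, then the truncated alphabet $(y_i,y_{i+1},\ldots)$, $(b_i,b_{i+1},\ldots)$ has a negative structure constant.
\end{enumerate}
\end{thm}

If some of the $b_i$ vanish in (1), we write $b_{i+1}=\gamma_ib_i$ with $\gamma_i\in\cW$ and read $b_i/b_j$ as $\gamma_j\cdots\gamma_{i-1}$.

Thus, in this chamber, the hypothesis of (1) holds if and only if the alphabet and all of its truncations have nonnegative structure constants. For constant $b$, and so for factorial Hall-Littlewood polynomials, (1) and (2) give an exact criterion without truncations.

\subsection{A Finite Expansion}
The series (\ref{e.C}) is usually infinite, but it has a finite form. Let $n>\gl_1,\mu_1$, and put $y^+=(y_1,\ldots,y_n,z_1,\ldots,z_n)$ and $b^+=(b_1,\ldots,b_n,c_1,\ldots,c_n)$. Now number the columns of the square \emph{rightward}. For $\nu_1<2n$, let $Z\lmn$ be the total weight of the tilings with the boundary labels
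\[
\begin{array}{ll}
\text{left end of row }j:\ (m_j(\mu),0),\qquad&\text{right end of row }j:\ (0,m_{n+j}(\nu)),\\[.3em]
\text{top of column }i:\ (m_i(\gl),0),&\text{bottom of column }i:\ (0,m_i(\nu)).
\end{array}
\]

\begin{thm}\label{t.finite}
As rational functions,
\[
P_\gl(x\,|\,y,b)\,P_\mu(x\,|\,z,c)=\sum_{\nu_1<2n}\frac{[\nu]!}{[\gl]!\,[\mu]!}\,Z\lmn\;P_\nu(x\,|\,y^+,b^+).
\]
\end{thm}

\subsection{The Rule of Kreiman and Molev}
Let $\rho=(d-1,\ldots,0)$ and $k'=d+1-k$. The factorial Schur function $s_\gl(x\,|\,y)$ is the determinant of $\big[(x_j-y_1)\cdots(x_j-y_{\gl_i+\rho_i})\big]$ divided by $\prod_{i<j}(x_i-x_j)$. Write $s_\gl(x\,|\,y)s_\mu(x\,|\,z)=\sum c\lmn s_\nu(x\,|\,y)$.

Fill the diagram of $\mu$ with values in $\{1,\ldots,d\}$ which decrease weakly as the column number grows and strictly as the row number grows. Bar some of the entries. Read the columns in increasing order, each from its smallest value to its largest. Starting from $\gl$, add $1$ to the $k$-th part whenever an unbarred $k$ is read. Let $\mathcal{LR}\lmn$ be the set of fillings for which every stage is a partition and the last stage is $\nu$. These are the skew barred tableaux of \cite{Kr}, with the forced part of shape $\gl$ omitted.

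For an entry $a$ of value $k$, put $f(a)=k'+\col(a)-\row(a)$, and let $\gl(a)$ be the current partition when $a$ is read. With $z=y$, the main theorem of \cite{Kr} (see also \cite{Mo}) is
\begin{equation}\label{e.KM}
c\lmn=\sum_{\mathcal{LR}\lmn}\ \prod_{\substack{a\text{ barred}\\ k=\text{value of }a}}\big(y_{k'+\gl(a)_k}-z_{f(a)}\big).
\end{equation}

\begin{prop}\label{p.limit}
Set $b_i=1/(ty_i)$ and $c_j=1/(tz_j)$, and then replace $y_i,z_j$ by $1+\eps y_i,1+\eps z_j$. Put $\kappa=t/(t-1)$ and $\Delta=|\gl|+|\mu|-|\nu|$. Then
\[
C_{\gl+\rho,\mu+\rho}^{\nu+\rho}=\kappa^d(-t)^{\binom d2}(\kappa\eps)^{\Delta}\big(c\lmn+O(\eps)\big).
\]
If tilings with the same side labels are collected, then the coefficient of $\eps^\Delta$ in Theorem \ref{t.rule} gives (\ref{e.KM}), term by term.
\end{prop}

Section \ref{s.pos} deduces the nonnegativity statements from the rule. Section \ref{s.steps} reduces Theorems \ref{t.rule} and \ref{t.finite} to two lemmas, which are proved in Sections \ref{s.exchange} and \ref{s.orth}. The first of them rests on the relations of Section \ref{s.rel}. Section \ref{s.bij} proves Proposition \ref{p.limit}.

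\section{Proofs of the Nonnegativity Criteria}\label{s.pos}

The labels of any tile satisfy
\begin{equation}\label{e.flow}
p+q+s=p'+q'+s',\qquad q+r+s=q'+r'+s'.
\end{equation}
So a tiling carries two flows of total size $d$, which move rightward and downward. The \textbf{first flow} sends $p+q$ units through a left or right side labelled $(p,q)$, and $s$ units through a top or bottom side labelled $(r,s)$. The \textbf{second flow} sends $q$ and $r+s$ units respectively. In particular all labels are at most $d$, so there are finitely many tilings. Following the second flow from top to bottom, we also see that the labels $q$ of any $L\in\cT\lmn$ sum to $|\nu|-|\gl|$.

\begin{proof}[Proof of Proposition \ref{p.frozen}]
The diagonal $i=j$ runs from the top left corner to the bottom right corner. On it $y=z$, so $\beta(v)\neq0$ forces $v_1=0$. Hence each diagonal tile satisfies
\begin{equation}\label{e.diag}
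p'+q'=(\hat p-l)+v_2+v_3+w_2+w_3\geq s.
\end{equation}
The first flow enters the region $i<j$ only through right sides of diagonal boxes, and leaves it only through their top sides. It vanishes on the top and right boundaries of the square. So the two sides of (\ref{e.diag}) have the same sum over the diagonal, and equality holds for each diagonal tile.

Suppose that $s=0$ on all top sides in row $j$, as is the case for $j=n$. Then the diagonal tile of this row has $p'=q'=0$, so the tiles to its right are trivial. Therefore $s=0$ on the top sides of row $j-1$ in all columns $i\leq j-1$. Only these sides are needed to repeat the argument in row $j-1$, and the result follows by descending induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.pos}]
By (\ref{e.int}) below, $C\lmn$ is continuous at the given parameters. So the restricted sum computes it even if some $b_i$ vanish.

(1) If $\theta\in\cW$ and $a\leq d$, then $\prod_{k=0}^{a-1}(t^k-\theta)\geq0$, because either no factor is negative or some factor is zero. The set $\cW$ is closed under multiplication, so $y_j\in\cW y_i$ and $\gamma\in\cW$ whenever $i\geq j$. Since $u_1,v_1\leq d$, the products in $\alpha(u)$ and $\beta(v)$ are nonnegative. All other factors in (\ref{e.wt}) and Theorem \ref{t.rule} are visibly nonnegative.

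(2) We first claim that
\begin{equation}\label{e.rect}
C_{\gl,(k^d)}^{\gl}=\prod_i\prod_{e=0}^{m_i(\gl)-1}\varphi_k(t^ey_i).
\end{equation}
Here all labels $q$ vanish, and the rows above row $k+1$ are trivial. Since $p'-p=r'-r$, the sum of the labels $r$ drops by $d$ across row $k+1$. So $r=0$ below this row, and $p=0$ in the lower rows. Write $m=m_i(\gl)$. In column $i$, the tile of row $k+1$ must have $l=m$ and $w=(m,0,0)$, and the lower tiles must have $v=w=(m,0,0)$. The factors $\qb{\hat p}{l}[l]!$ of row $k+1$ multiply to $[d]!$, and (\ref{e.rect}) follows.

Let $h$ be minimal with $y_h\notin\cW y_{h+1}$. Then $t^ay_{h+1}<y_h<t^{a-1}y_{h+1}$ for some $1\leq a\leq d-1$. Let $k$ be minimal with $y_k=y_h$. By the minimality of $h$, for $j<k$ we have $y_j\leq ty_h<t^ay_{h+1}$. Choose $\gl$ with $m_{h+1}(\gl)=a+1$ and $m_i(\gl)=1$ for $h+2\leq i\leq h+d-a$. Among the factors $t^ey_i-y_j$ of (\ref{e.rect}), the factor $t^ay_{h+1}-y_k$ is negative and all others are positive. The denominators are positive.

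(3) We may assume $i=1$. Then $b_1>0$, and $\gamma=b_2/b_1$ satisfies $t^{a-1}<\gamma<t^{a-2}$ for some $2\leq a\leq d$. Take $\gl=\mu=(0^d)$, $\nu=(2^a,0^{d-a})$ and $n=3$. Only row 1 is nontrivial, and both of its interior sides are labelled $(d-a,a)$.

The tile in column 3 has $l=a$ and $w=(0,0,a)$, and its weight is positive. The tile in column 2 has $u=(a,0,0)$ and $w=(0,0,a)$. Its weight is a positive multiple of $\prod_{k=0}^{a-1}(1-t^{-k}\gamma)<0$. The possible tiles in column 1 have nonnegative weights, and the one with $u=(0,0,a)$, $l=d-a$ and $w=(d-a,0,0)$ has positive weight. Hence $C\lmn<0$.
\end{proof}

\section{The Main Steps in the Proof of the Rule}\label{s.steps}

A \textbf{coloring} is a decomposition $\{1,\ldots,d\}=I_0\sqcup I_1\sqcup I_2$. We use matrices indexed by colorings. An entry is the weight of a move from its row index to its column index, so that products are read from left to right. Define the following matrices.
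\begin{itemize}
\item $E$ moves one index $i$ from $I_0$ to $I_1$, with weight $\prod_{k\in I_0\setminus i}\zeta_{ki}$.
\item $F$ moves one index $j$ from $I_1$ to $I_2$, with weight $\prod_{k\in I_1\setminus j}\zeta_{kj}$.
\item $A=EF-FE$ and $B=EF-tFE$.
\item For $a\in\{0,2\}$ and a function $f(x)$, the matrix $D_a(f)$ is diagonal, with entries $\prod_{k\in I_a}f(x_k)$.
\end{itemize}
Up to normalization, $E$ and $F$ are the operators of Ginzburg and Vasserot \cite{GV} for $\mathfrak{gl}_3$, in the fixed point basis. To row $j$ and column $i$ we attach
\begin{align*}
\mathsf R_j(p,q)&=D_0(1-c_jx)^{-1}\,E^pB^q\,D_0(x-z_j),\\
\mathsf K_i(r,s)&=\Theta_i\,D_2(1-b_ix)\,F^rA^s\,D_2(x-y_i)^{-1},\qquad \Theta_i=\prod_{k=1}^d\frac{x_k-y_i}{1-b_ix_k}.
\end{align*}

\begin{lem}\label{l.exchange}
$\mathsf R_j(p,q)\mathsf K_i(r,s)=\sum\wt(\tau)\,\mathsf K_i(r',s')\mathsf R_j(p',q')$. The sum is over the tiles $\tau$ with left label $(p,q)$ and top label $(r,s)$, weighted with $(y_i,b_i,z_j,c_j)$.
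\end{lem}

Let $|t|<1$. For symmetric functions $f,g$ which are holomorphic near the closed unit polydisc, put
\[
\langle f,g\rangle=\frac1{d!}\oint_{|x_i|=1}f(x)\,g(x^{-1})\prod_{i\neq j}\zeta_{ij}^{-1}\prod_i\frac{dx_i}{2\pi\sqrt{-1}\,x_i}.
\]
This pairing is symmetric. Write $P_\nu^*=P_\nu(x\,|\,b,y)$ and $h_\nu=[\nu]!\prod_i(b_iy_i;t)_{m_i(\nu)}$. The next lemma is a form of the biorthogonality theorem of \cite{BP}; we include a short proof.

\begin{lem}\label{l.orth}
If all $|y_i|,|b_i|<1$, then $\langle P_\gl(x\,|\,y,b),P_\nu^*\rangle=\delta_{\gl,\nu}/h_\nu$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{t.finite}]
Consider the entry of
\[
\mathsf R_1(m_1(\mu),0)\cdots\mathsf R_n(m_n(\mu),0)\ \mathsf K_1(m_1(\gl),0)\cdots\mathsf K_n(m_n(\gl),0)
\]
which leads from the constant coloring $0$ to the constant coloring $2$.

The $\mathsf R$'s move all indices to color 1, one at a time. An index $k$ moved by $\mathsf R_j$ collects the factor $\varphi_{j-1}(x_k)$ of the alphabet $(z,c)$. A factor $\zeta_{ki}$ appears whenever $k$ is moved after $i$. Summing over the order of the moves gives $[\mu]!\,P_\mu(x\,|\,z,c)$.

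The scalar and diagonal factors of $\mathsf K_i$ contribute $1$ for an index already of color 2. They contribute $1/(1-b_ix_k)$ for an index $k$ which acquires color 2, and $(x_k-y_i)/(1-b_ix_k)$ for any other index $k$. So the $\mathsf K$'s likewise give $[\gl]!\,P_\gl(x\,|\,y,b)$.

Now use Lemma \ref{l.exchange} to move $\mathsf R_n$ through all the $\mathsf K$'s, then $\mathsf R_{n-1}$, and so on. We obtain the sum of
\[
\wt(L)\ \mathsf K_1(r_1,s_1)\cdots\mathsf K_n(r_n,s_n)\ \mathsf R_1(p_1,q_1)\cdots\mathsf R_n(p_n,q_n)
\]
over all tilings $L$ with the given left and top labels. Here $(r_i,s_i)$ and $(p_j,q_j)$ are the bottom and right labels of $L$.

The matrices $A$ and $B$ preserve $|I_1|$, while $E$ raises it and $F$ lowers it. Since $I_1$ is empty at the start, only terms with all $r_i=0$ contribute. Since it is empty at the end, all $p_j=0$ as well. When $I_1$ is empty, both $A$ and $B$ move one index $i$ from $I_0$ to $I_2$, with weight $\prod_{k\in I_0\setminus i}\zeta_{ki}$. By the computation above, the remaining entry is $[\nu]!\,P_\nu(x\,|\,y^+,b^+)$, where $\nu$ has multiplicities $s_1,\ldots,s_n,q_1,\ldots,q_n$.
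\end{proof}

\begin{proof}[Proof of Theorem \ref{t.rule}]
Abbreviate $P_\gl=P_\gl(x\,|\,y,b)$ and $G=P_\mu(x\,|\,z,c)$, and take all parameters generic in the unit disc. Apply Lemma \ref{l.orth} to the alphabet $(y^+,b^+)$. For $\nu_1<n$, it shows that the coefficient of $P_\nu(x\,|\,y^+,b^+)=P_\nu$ in Theorem \ref{t.finite} is $h_\nu\langle P_\gl G,P_\nu^*\rangle$. This coefficient is therefore independent of $n$. The terms with $\nu_1\geq n$ have order at least $n$ as formal series in $x,y,z$. Letting $n$ grow, we conclude that
\begin{equation}\label{e.int}
C\lmn=h_\nu\langle P_\gl G,P_\nu^*\rangle=\frac{[\nu]!}{[\gl]!\,[\mu]!}\,Z\lmn\qquad(n>\gl_1,\mu_1,\nu_1).
\end{equation}

Let a bar denote reversal of the first $n$ letters of $(y,b)$, and define $\bar\nu$ by $m_i(\bar\nu)=m_{n+1-i}(\nu)$. Inverting the variables turns $\zeta_{ij}$ into $\zeta_{ji}$. So (\ref{e.P}) gives
\[
P_\nu^*(x^{-1})=\Omega\,\bar P_{\bar\nu}(x),\qquad \bar P^*_{\bar\gl}(x^{-1})=\Omega\,P_\gl(x),\qquad \Omega=x_1\cdots x_d\,\Theta_1\cdots\Theta_n.
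\]
Hence $\langle P_\gl G,P_\nu^*\rangle=\langle\bar P_{\bar\nu}G,\bar P^*_{\bar\gl}\rangle$. Applying (\ref{e.int}) to both sides, we get
\[
C\lmn=\frac{h_\nu}{h_\gl}\cdot\frac{[\gl]!}{[\nu]!\,[\mu]!}\ \bar Z_{\bar\nu,\mu}^{\bar\gl}.
\]
The tilings counted by $\bar Z_{\bar\nu,\mu}^{\bar\gl}$ are exactly those of $\cT\lmn$, with the same weights.
\end{proof}

\section{Commutation Relations}\label{s.rel}

\begin{lem}\label{l.rel}
There is a matrix $U$ such that, for every nonzero $f=f_0+f_1x$,
\begin{equation}\label{e.conj}
D_0(f)\,A\,D_0(f)^{-1}=f_0A+f_1U,\qquad D_2(f)^{-1}B\,D_2(f)=f_0B+f_1U.
\end{equation}
Moreover $D_0(f)$ commutes with $F$, $D_2(f)$ commutes with $E$, and
\begin{equation}\label{e.rel}
\begin{gathered}
EA=tAE,\qquad AF=tFA,\qquad EB=BE,\qquad BF=FB,\\
UE=EU,\qquad UF=tFU,\qquad UA=tAU,\qquad UB=tBU.
\end{gathered}
\end{equation}
\end{lem}

\begin{proof}
Since $F$ does not change $I_0$ and $E$ does not change $I_2$, they commute with $D_0(f)$ and $D_2(f)$ respectively.

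In a move of $A$ or $B$, one index $i$ leaves $I_0$ and one index $j$ enters $I_2$. If $i=j$, then $FE$ does not contribute, and the entries of $A$ and $B$ agree. If $i\neq j$, the entry of $EF$ is $\zeta_{ij}$ times that of $FE$. We have
\[
\zeta_{ij}-1=\frac{(1-t)x_j}{x_i-x_j},\qquad \zeta_{ij}-t=\frac{(1-t)x_i}{x_i-x_j}.
\]
So in both cases $x_i$ times the entry of $A$ equals $x_j$ times the entry of $B$. Take this to be the entry of $U$. The two conjugations in (\ref{e.conj}) multiply entries by $f(x_i)$ and $f(x_j)$, which proves (\ref{e.conj}).

The first line of (\ref{e.rel}) amounts to the quantum Serre relations
\[
E^2F+tFE^2=(1+t)EFE,\qquad EF^2+tF^2E=(1+t)FEF.
\]
We compare entries, cancelling the factors which involve an unmoved index and using $\zeta_{ab}+\zeta_{ba}=1+t$.

In the first relation, two indices $i,k$ leave $I_0$ and an index $j$ enters $I_2$. If $j=i$, both sides give $(1+t)\zeta_{ki}$. If the three indices are distinct, we need
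\[
\zeta_{ij}\zeta_{kj}+t=\zeta_{ki}\zeta_{ij}+\zeta_{ik}\zeta_{kj}.
\]
As functions of $x_j$, the two sides are bounded at infinity, have the same residues, and agree at $0$.

In the second relation, an index $i$ leaves $I_0$ and two indices $j,k$ enter $I_2$. If $i=j$, both sides give $1+t$. If the three indices are distinct, we need
\[
\zeta_{ij}\zeta_{ik}+t=\zeta_{kj}\zeta_{ik}+\zeta_{jk}\zeta_{ij}.
\]
As functions of $x_i$, the two sides have the same residues and agree at infinity.

Conjugating $EB=BE$ by $D_2(x)$ gives $UE=EU$. Conjugating $AF=tFA$ by $D_0(x)$ gives $UF=tFU$. The last two relations follow from these.
\end{proof}

\section{Proof of Lemma \ref{l.exchange}}\label{s.exchange}

Drop the subscripts $i,j$, and put
\[
S=B-bU,\qquad W=U-zA,\qquad T=A-cU,\qquad V=U-yB.
\]
In both sides of Lemma \ref{l.exchange}, use (\ref{e.conj}) to move $D_0(1-cx)^{-1}D_2(1-bx)$ to the far left and $D_0(x-z)D_2(x-y)^{-1}$ to the far right. The lemma becomes
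\begin{equation}\label{e.key}
E^pS^q\,F^rW^s=\sum\wt(\tau)\ F^{r'}T^{s'}\,E^{p'}V^{q'}.
\end{equation}
By (\ref{e.rel}), $S$ and $V$ commute with $E$, while $WF=tFW$ and $TF=tFT$. Also $B=A+(1-t)FE$. We claim that
\begin{align}
S^N&=\sum_{|u|=N}\alpha(u)\,F^{u_2}T^{u_3}B^{u_1}E^{u_2},\label{e.S}\\
W^N&=\sum_{|v|=N}\beta(v)\,F^{v_2}A^{v_1}E^{v_2}V^{v_3},\label{e.W}\\
A^N&=\sum_{|w|=N}\pi(w)\,F^{w_2}T^{w_1}E^{w_2}V^{w_3}.\label{e.A}
\end{align}
We use induction on $N$. In each case, passing from $N$ to $N+1$ raises one of the three indices.

For (\ref{e.S}), multiply on the right by $S$ and use
\[
B^kS=\Big((1-t^{-k}\gamma)B+t^{-k}\gamma(1-t)FE+t^{-k}\gamma T\Big)B^k.
\]
This raises $u_1$, $u_2$ or $u_3$, with the respective factors
\[
1-t^{-u_1}\gamma,\qquad (1-t)\gamma\,t^{u_3-u_1},\qquad \gamma\,t^{-u_1}.
\]

For (\ref{e.W}), multiply on the left by $W$ and use
\[
WA^k=A^k\Big((t^ky-z)A+t^k(1-t)yFE+t^kV\Big).
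\]
This raises $v_1$, $v_2$ or $v_3$, with the respective factors
\[
t^{v_2}(t^{v_1}y-z),\qquad (1-t)y\,t^{2v_1+v_2},\qquad t^{v_1+v_2}.
\]

For (\ref{e.A}), use
\[
(1-t^Ncy)A^{N+1}=TA^N+(1-t)cy\,t^{2N}FA^NE+ct^NA^NV.
\]
This raises $w_1$, $w_2$ or $w_3$, with the respective factors
\[
t^{w_2},\qquad (1-t)cy\,t^{2N},\qquad ct^N,
\]
each divided by $1-t^Ncy$.

When $\alpha$, $\beta$ and $\pi$ are substituted, these three recurrences reduce to the identity
\[
[k_1]+t^{k_1}[k_2]+t^{k_1+k_2}[k_3]=[k_1+k_2+k_3],
\]
with $(k_1,k_2,k_3)$ equal to $(u_3,u_2,u_1)$, $(v_1,v_2,v_3)$ and $(w_1,w_3,w_2)$ respectively. This proves the claim.

Similarly, from $A^kB=A^{k+1}+(1-t)t^kFA^kE$ and $EF^k=F^kE+[k]F^{k-1}A$, induction and the $t$-Pascal identity give
\begin{align}
B^N&=\sum_g\qb Ng(1-t)^g\,F^gA^{N-g}E^g,\label{e.B}\\
E^{\hat p}F^{\hat r}&=\sum_l\qb{\hat p}l\qb{\hat r}l[l]!\;F^{\hat r-l}A^lE^{\hat p-l}.\label{e.EF}
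\end{align}

Now write the left side of (\ref{e.key}) as $S^qE^pF^rW^s$, and apply (\ref{e.S}), (\ref{e.W}), (\ref{e.B}) and (\ref{e.EF}) in turn. The resulting monomials are
\[
F^{u_2}T^{u_3}F^g\ A^{u_1-g}F^{\hat r-l}A^lE^{\hat p-l}A^{v_1}\ E^{v_2}V^{v_3}.
\]
Move $F^{\hat r-l}$ to the left of the powers of $A$, and $E^{\hat p-l}$ to their right. This produces the first two summands of the exponent $e$. Expand $A^{u_1-g+l+v_1}$ by (\ref{e.A}). Finally move $F^{g+\hat r-l+w_2}$ to the left of $T^{u_3}$, which produces the third summand. We arrive at $F^{r'}T^{s'}E^{p'}V^{q'}$ with the coefficient (\ref{e.wt}). \qed

\section{Proof of Lemma \ref{l.orth}}\label{s.orth}

By continuity we may assume that the parameters are generic. Put $Q_\gl=[\gl]!\,P_\gl$ and $Q_\nu^*=[\nu]!\,P_\nu^*$. In any number of variables, put $G_a=\prod_k(1-ax_k)^{-1}$. For a symmetric function $f$, define a symmetric function in one more variable by
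\[
Jf=\sum_if(\ldots,\widehat{x_i},\ldots)\prod_{k\neq i}\zeta_{ki}.
\]
For $|a|<1$ we have
\begin{equation}\label{e.adj}
\langle G_a\,Jf,\ g\rangle=\langle G_{ta}\,f,\ g(a,\cdot)\rangle.
\end{equation}
Indeed, all terms of $Jf$ contribute equally. In the $i$-th term put $\xi=1/x_i$. The integral over this variable is
\[
\oint\frac{g(\xi,\cdot)}{\xi-a}\prod_{k\neq i}\frac{1-x_k\xi}{1-tx_k\xi}\ \frac{d\xi}{2\pi\sqrt{-1}}=g(a,\cdot)\prod_{k\neq i}\frac{1-ax_k}{1-tax_k}.
\]

Let $m=m_1(\gl)$ and $m'=m_1(\nu)$. By symmetry we may assume $m\geq m'$. Obtain $\gl^-$ from $\gl$ by deleting the zero parts and subtracting 1 from the others. Functions indexed by $\gl^-$ or $\nu^-$ use the alphabet with its first letter deleted. By (\ref{e.P}),
\[
Q_\gl=G_{b_1}\,J^m\Big(\prod_k(x_k-y_1)\,Q_{\gl^-}\Big).
\]
So $m$ applications of (\ref{e.adj}) give
\begin{equation}\label{e.peel}
\langle Q_\gl,Q_\nu^*\rangle=\Big\langle G_{t^mb_1}\prod_k(x_k-y_1)\,Q_{\gl^-},\ \ Q_\nu^*(b_1,tb_1,\ldots,t^{m-1}b_1,\cdot)\Big\rangle.
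\end{equation}
The symmetrization of $\prod_{i<j}\zeta_{ij}$ over $S_{m'}$ is $[m']!$ by \cite[III, (1.4)]{Mac}. Hence
\[
Q_\nu^*=[m']!\ G_{y_1}\sum_{|I|=m'}Q^*_{\nu^-}(x_{I^c})\prod_{k\notin I}\Big((x_k-b_1)\prod_{i\in I}\zeta_{ki}\Big).
\]
Specialize $x_k=t^{k-1}b_1$ for $k\leq m$. If $m\geq1$, a nonzero term must have $1\in I$. Since $\zeta_{k+1,k}=0$ for $k<m$, it must then have $\{1,\ldots,m\}\subset I$. So (\ref{e.peel}) vanishes if $m>m'$. If $m=m'$, one term remains, and it telescopes to
\[
\frac{[m]!}{(b_1y_1;t)_m}\prod_{k>m}\frac{x_k-t^mb_1}{1-y_1x_k}\ Q^*_{\nu^-}.
\]
After the variables are inverted, the product cancels $G_{t^mb_1}\prod_k(x_k-y_1)$. Thus
\[
\langle Q_\gl,Q_\nu^*\rangle=\frac{[m]!}{(b_1y_1;t)_m}\,\langle Q_{\gl^-},Q^*_{\nu^-}\rangle.
\]
Repeating this step until no variables remain proves the lemma. \qed

\section{Bijection with Skew Barred Tableaux}\label{s.bij}

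We prove Proposition \ref{p.limit}, taking $n$ large.

\subsection{The Specialized Weights}
The proof of (\ref{e.key}) uses only (\ref{e.rel}) and the definitions of $A$ and $B$. The abstract algebra with these relations is an iterated Ore extension with basis $F^rA^sE^pU^q$. In it, the monomials $F^rT^sE^pV^q$ are linearly independent for generic $y,c$, since they are so for $y=c=0$. We may therefore find the total weight of the tiles with given side labels by expanding the left side of (\ref{e.key}) in any way we like. For $b=1/(ty)$ and $c=1/(tz)$, the relations give
\begin{align*}
(tz-y)\,EF&=tz\,T+V+t(z-y)\,FE,& EW&=-tz\,TE,\\
(tz-y)\,W&=tz(y-z)\,T+(t-1)z\,V-(t-1)^2yz\,FE,& SF&=-y^{-1}FV,\\
(tz-y)\,S&=(t-1)z\,T+(1-z/y)\,V-(t-1)^2z\,FE,& SW&=(z/y)\,TV.
\end{align*}
The monomials $1$, $E$ and $F$ are unchanged. So if the partitions on the left and top boundaries have distinct parts, then only the labels $(0,0)$, $(1,0)$ and $(0,1)$ contribute.

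In particular, the expansion of $P_{\gl+\rho}P_{\mu+\rho}$ in Theorem \ref{t.finite} contains only functions $P_{\nu+\rho}$. Replace $x,y,z$ by $1+\eps x,1+\eps y,1+\eps z$. By (\ref{e.P}),
\[
P_{\gl+\rho}=\kappa^d(-t)^{\binom d2}(\kappa\eps)^{|\gl|}\big(s_\gl(x\,|\,y)+O(\eps)\big).
\]
The factorial Schur functions are linearly independent. So, after this rescaling, the coefficients in Theorem \ref{t.finite} are regular at $\eps=0$ and tend to the $c\lmn$. By (\ref{e.int}), this proves the first statement of the proposition. Note also that the factor in front of the sum in Theorem \ref{t.rule} is now $1$.

\subsection{The Leading Terms}
Write the labels $(1,0)$ and $(0,1)$ as $E$ and $S$ on left and right sides, and as $F$ and $W$ on top and bottom sides. (In the expansions above, an outgoing $S$ or $W$ appears as $V$ or $T$.) A box has type $X\to Y$ if its nonzero incoming labels are $X$ and its nonzero outgoing labels are $Y$. Let $N(\cdot)$ count the boxes of a given type, with $*$ standing for anything. Thus $N(W\to*)$ counts the boxes whose only nonzero incoming label is $W$. Counting the downward steps of the first flow and the rightward steps of the second gives
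\begin{align*}
|\mu|+\tbinom d2&=N(W\to*)+N(EW\to*)+N(SW\to*),\\
|\nu|-|\gl|&=N(*\to S)+N(SF\to*)+N(SW\to*).
\end{align*}

As in Section \ref{s.steps}, regard each box as an exchange of two adjacent letters in a word. Count the pairs consisting of an earlier letter in $\{F,S,W\}$ and a later letter in $\{E,S,W\}$. This number starts at $0$ and ends at $\binom d2$. By (\ref{e.flow}), an exchange alters it only through the pair being exchanged. Hence
\begin{equation}\label{e.pairs}
\tbinom d2=N(EW\to*)+N(SF\to*)+N(*\to EF).
\end{equation}
Combining the three equations, we get
\begin{multline*}
N(W\to W)=\Delta+2N(SF\to*)+N(S\to S)+N(S\to EF)\\+N(EF\to S)+N(EF\to EF).
\end{multline*}

All weights are regular at $\eps=0$, and a box $W\to W$ has weight $\kappa\eps(y_i-z_j)+O(\eps^2)$. So the coefficient of $\eps^\Delta$ comes from the labellings in which the last five types do not occur. Call these \textbf{minimal}.

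At $\eps=0$, the types $EF\to W$, $W\to EF$ and $EW\to EW$ have weights $\kappa$, $1-t$ and $-t$. The other remaining types, apart from $W\to W$, have weight $1$. In a minimal labelling $N(EF\to W)=d+N(W\to EF)$, since $d$ letters $E$ enter the square and none leave. By (\ref{e.pairs}) and $\kappa(1-t)=-t$, its leading term is
\begin{equation}\label{e.lead}
\kappa^d(-t)^{\binom d2}(\kappa\eps)^\Delta\prod_{\text{boxes }W\to W}(y_i-z_j).
\end{equation}

\subsection{The Bijection}
In a minimal labelling, split the second flow into $d$ noncrossing paths, numbered from the left. Path $k$ runs from column $\nu_k+k'$ down to column $\gl_k+k'$. It starts with label $F$ and ends with label $W$. In each row it does one of the following:
\begin{itemize}
\item[(a)] it keeps the label $F$ and meets no $E$;
\item[(b)] it absorbs an $E$ and changes from $F$ to $W$;
\item[(c)] it emits an $E$ and changes from $W$ to $F$;
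\item[(d)] it keeps the label $W$ and is crossed by an $E$;
\item[(e)] it keeps the label $W$ and meets no $E$.
\end{itemize}
In cases (a)--(d) it goes straight down. In case (e) it either goes straight down, through a box $W\to W$, or moves one column to the right.

Let $j^k_1>j^k_2>\cdots$ be the rows in which an $E$ reaches path $k$. The rows $j^{k+1}_r$ are those in which path $k$ has type (c) or (d). The list (a)--(e) says exactly that there are $k'$ rows $j^k_r$ and that $j^k_r>j^{k+1}_r\geq j^k_{r+1}$. Path $k$ has type (e) in the rows $j$ with $j^{k+1}_r<j<j^k_r$, where $j^{k+1}_{k'}=0$.

Write $j^k_r=\mu^k_r+k'-r+1$. Then $\mu^1=\mu$, $\mu^{d+1}=\emptyset$, and the inequalities say that each $\mu^k/\mu^{k+1}$ is a horizontal strip. Fill this strip with the value $k$. The map $a\mapsto f(a)$ is then a bijection from the entries of value $k$ to the rows in which path $k$ has type (e). Bar $a$ if the path goes straight down in row $f(a)$.

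Conversely, a barred filling determines $d$ paths, traced upward from the bottom boundary. It comes from a minimal labelling if and only if the paths end at the columns $\nu_k+k'$ and leave each row in distinct columns. The last condition says that for all $j$ and $k$,
\begin{multline}\label{e.yam}
\gl_k+\#\{a\text{ unbarred of value }k:f(a)\leq j\}\\
\geq\gl_{k+1}+\#\{a\text{ unbarred of value }k+1:f(a)\leq j\}.
\end{multline}

It remains to compare $f$ with the reading order. Entries of equal value are read in order of increasing $f$. Let $a$ and $a^+$ have values $k$ and $k+1$. If $\col(a)\leq\col(a^+)$, then $\row(a)>\row(a^+)$, so $f(a)\leq f(a^+)$. If $\col(a)>\col(a^+)$, then $\row(a)\leq\row(a^+)+1$, so $f(a)>f(a^+)$. Thus $a$ is read before $a^+$ if and only if $f(a)\leq f(a^+)$. So (\ref{e.yam}) says that every stage of the reading is a partition, and the minimal labellings are in bijection with $\mathcal{LR}\lmn$.

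A barred entry $a$ of value $k$ corresponds to a box $W\to W$ in row $f(a)$ and column $k'+\gl(a)_k$. Hence the product in (\ref{e.lead}) is the corresponding term of (\ref{e.KM}). \qed

\begin{thebibliography}{GWZ}

\bibitem[BP]{BP} A. Borodin and L. Petrov, \emph{Higher spin six vertex model and symmetric rational functions}, Selecta Math. \textbf{24} (2018), 751--874.

\bibitem[GV]{GV} V. Ginzburg and \'E. Vasserot, \emph{Langlands reciprocity for affine quantum groups of type $A_n$}, Internat. Math. Res. Notices (1993), 67--85.

\bibitem[Gr]{Gr} W. Graham, \emph{Positivity in equivariant Schubert calculus}, Duke Math. J. \textbf{109} (2001), 599--614.

\bibitem[GWZ]{GWZ} A. Gunna, M. Wheeler, and P. Zinn-Justin, \emph{Structure constants for spin Hall-Littlewood functions}, arXiv:2504.19205.

\bibitem[KT]{KT} A. Knutson and T. Tao, \emph{Puzzles and (equivariant) cohomology of Grassmannians}, Duke Math. J. \textbf{119} (2003), 221--260.

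\bibitem[KZ]{KZ} A. Knutson and P. Zinn-Justin, \emph{Schubert puzzles and integrability II: multiplying motivic Segre classes}, arXiv:2102.00563.

\bibitem[Kr]{Kr} V. Kreiman, \emph{Equivariant Littlewood-Richardson skew tableaux}, Trans. Amer. Math. Soc. \textbf{362} (2010), 2589--2617.

\bibitem[Mac]{Mac} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, second ed., Oxford University Press, 1995.

\bibitem[Mo]{Mo} A. I. Molev, \emph{Littlewood-Richardson polynomials}, J. Algebra \textbf{321} (2009), 3450--3468.

\bibitem[MS]{MS} A. I. Molev and B. E. Sagan, \emph{A Littlewood-Richardson rule for factorial Schur functions}, Trans. Amer. Math. Soc. \textbf{351} (1999), 4429--4443.

\bibitem[NN]{NN} M. Nakagawa and H. Naruse, \emph{Generating functions for the universal factorial Hall-Littlewood $P$- and $Q$-functions}, arXiv:1705.04791.

\bibitem[PY]{PY} O. Pechenik and A. Yong, \emph{Equivariant $K$-theory of Grassmannians}, Forum Math. Pi \textbf{5} (2017), e3.

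\bibitem[WZ]{WZ} M. Wheeler and P. Zinn-Justin, \emph{Littlewood-Richardson coefficients for Grothendieck polynomials from integrability}, J. Reine Angew. Math. \textbf{757} (2019), 159--195.

\bibitem[Z1]{Z1} P. Zinn-Justin, \emph{Littlewood-Richardson coefficients and integrable tilings}, Electron. J. Combin. \textbf{16} (2009), R12.

\bibitem[Z2]{Z2} P. Zinn-Justin, \emph{Honeycombs for Hall polynomials}, Electron. J. Combin. \textbf{27} (2020), P2.23.

\end{thebibliography}

\end{document}
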